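\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sA}{\mathsf{A}}
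\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\divg}{\nabla\cdot}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Sharp regularity of the Oldroyd--B solution map]
{Sharp regularity of the solution map for the Oldroyd--B model
in the full range of fractional stress dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inviscid incompressible Oldroyd--B system on $\R^d$, $d\ge2$,
with stress dissipation $\eta(-\Delta)^\beta$ and small data in $H^s$,
$s>1+\frac d2$. For $\frac12\le\beta\le1$, Misio{\l}ek, Wu and Yu proved a
uniform-in-time Lipschitz estimate in $H^{s-(2\beta-1)}$. They left open
whether the loss of derivatives is necessary, and recorded global existence
for $0\le\beta<\frac12$ as an open problem. We settle both questions. For
every $0\le\beta\le1$, small data generate global solutions, and the solution
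map is Lipschitz in $H^r$, $0\le r\le s$, if and only if $r\le s-|2\beta-1|$.
For data of size $\eps$ the Lipschitz constant is $1+O(\eps)$, uniformly in
time. Above the threshold the exact modulus of continuity is
$\delta^{(s-r)/|2\beta-1|}$, on every open set of small data and every time
interval $[0,T)$. In particular, the map is nowhere locally uniformly
continuous in $H^s$ unless $\beta=\frac12$. The range $\beta<\frac12$ is
reached through a nonlocal symmetrizer for the stress. The lower bound comes
from a localized Galilean boost of a wave packet.
\end{abstract}

\maketitle

\section{Introduction}

How regularly a flow depends on its initial state is decided by a competition
between transport and dissipation. Small solutions of the Navier--Stokes
equations are Lipschitz functions of their data, uniformly in time
\cite[Chapter 5]{BCD}. For the Euler equations, Himonas and Misio{\l}ek
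\cite{HM} showed that the dependence in $H^s$ is not uniformly continuous, and
Inci \cite{Inci} and Bourgain and Li \cite{BL} showed that this failure occurs
near every initial velocity.

We determine the outcome of this competition for the Oldroyd--B system
\begin{equation}\label{eq:OB}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=\divg\tau,\qquad x\in\R^d,\ t>0,\\
\partial_t\tau+u\cdot\nabla\tau+\eta(-\Delta)^\beta\tau+Q(\tau,\nabla u)=D(u),\\
\divg u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the symmetric stress
tensor $\tau$. We write $(\nabla u)_{ij}=\partial_iu_j$, let $D(u)$ and
$\Omega(u)$ be the symmetric and antisymmetric parts of $\nabla u$, and set
\[
Q(\tau,\nabla u)=\tau\Omega(u)-\Omega(u)\tau-b\bigl(D(u)\tau+\tau D(u)\bigr).
\]
The parameters are $b\in[-1,1]$, $\eta>0$ and $\beta\in[0,1]$. At $\beta=0$
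the dissipation is the relaxation term $\eta\tau$, and the system has no
diffusion at all.

\medskip
Constantin, Wu, Zhao and Zhu \cite{CWZZ} found that the coupling in
\eqref{eq:OB} passes part of the stress dissipation to the velocity, and
deduced small-data global well-posedness for $\frac12\le\beta\le1$. The
regularity required of the data was lowered by Wu and Zhao \cite{WZ} and,
very recently, by Lu, Liang and Yin \cite{LLY} and, for weak solutions, by
Liang and Luo \cite{LiangLuo}. All these works assume $\beta\ge\frac12$. For
$\beta=0$, Zi \cite{Zi} worked with analytic data, and Tu, Wang and Wen
\cite{TWW} treated a simplified two-dimensional model. The special cases
$\beta=0$, $b=\pm1$ can also be written as integral models with fading memory,
which have a classical theory of their own \cite{RHN}.

The result closest to ours is due to Misio{\l}ek, Wu and Yu \cite{MWY}. We
quote it for comparison; it is not used in the proofs.

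\begin{proposition}[\cite{MWY}]\label{prop:MWY}
Let $d=2,3$, $s>1+\frac d2$, $\frac12\le\beta\le1$ and $r=s-(2\beta-1)$. Give
$H^r$ the norm $(\|f\|_{L^2}^2+\|(-\Delta)^{r/2}f\|_{L^2}^2)^{1/2}$. If $\eps$
is small, any two solutions $U^i=(u^i,\tau^i)$ of \eqref{eq:OB} with
$\|u^i_0\|_{H^s}+\|\tau^i_0\|_{H^s}\le\eps$ satisfy
\[
\sup_{t\ge0}\|U^1(t)-U^2(t)\|_{H^r}\le\sqrt3\,e^{C\eps^2}\|U^1_0-U^2_0\|_{H^r}.
\]
\end{proposition}

The same paper bounds the difference in the dissipation norms and obtains
H\"older continuity between $H^r$ and $H^s$ by interpolation. It asks whether,
for $\beta>\frac12$, the map is Lipschitz at some higher index, or uniformly
continuous in $H^s$. It also lists the global theory for $0\le\beta<\frac12$
as open.

\medskip
\noindent\textbf{Main result.}
Put
\[
\mu=\min\{\beta,1-\beta\},\qquad \ell=|2\beta-1|=1-2\mu .
\]
Let $\Lambda=(-\Delta)^{1/2}$, $\jb\xi=(1+|\xi|^2)^{1/2}$ and
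$\|f\|_{H^r}=\|\jb\Lambda^rf\|_{L^2}$. Denote by $\HH^r$ the space of pairs
$W=(w,\theta)\in H^r(\R^d)$ with $\divg w=0$ and $\theta$ symmetric. Energy and
dissipation are measured together by
\[
\|W\|_{X^r}^2=\sup_{t\ge0}\|W(t)\|_{H^r}^2
+\int_0^\infty\Bigl(\|\nabla w\|_{H^{r+\mu-1}}^2+\|\Lambda^\beta\theta\|_{H^r}^2\Bigr)dt .
\]
For $\beta\ge\frac12$ the integral is the dissipation used in \cite{CWZZ,MWY}.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $s>1+\frac d2$, $\eta>0$, $b\in[-1,1]$ and $0\le\beta\le1$. There
are $\eps_0,C>0$, depending only on $d,s,\eta,\beta$, such that the following
statements hold on $\BB=\{U_0\in\HH^s:\|U_0\|_{H^s}<\eps_0\}$.
\begin{enumerate}[\rm(i)]
\item For each $U_0\in\BB$, \eqref{eq:OB} has a unique solution
$U=\Phi(U_0)\in C([0,\infty);\HH^s)$, and $\|U\|_{X^s}\le C\|U_0\|_{H^s}$. The
map $\Phi:\BB\to C_b([0,\infty);\HH^s)$ is continuous.
\item Let $0\le r\le s-\ell$. If $\|U^i_0\|_{H^s}\le\eps<\eps_0$ and
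$U^i=\Phi(U_0^i)$, $i=1,2$, then
\begin{align}
\sup_{t\ge0}\|U^1(t)-U^2(t)\|_{H^r}&\le(1+C\eps)\|U^1_0-U^2_0\|_{H^r},\label{eq:lip}\\
\|U^1-U^2\|_{X^r}&\le C\|U^1_0-U^2_0\|_{H^r}.\label{eq:lipX}
\end{align}
\item Let $\beta\ne\frac12$, $s-\ell\le r\le s$ and $0<T\le\infty$. For a
nonempty open set $\OO\subset\BB$, define
\[
\omega(\delta)=\sup\bigl\{\|U^1(t)-U^2(t)\|_{H^r}:\ 0\le t<T,\ \ U_0^1,U_0^2\in\OO,\ \
\|U_0^1-U_0^2\|_{H^s}\le\delta\bigr\}.
\]
There is $c>0$, which may depend on $\OO$ and $T$, such that for all
sufficiently small $\delta>0$,
\begin{equation}\label{eq:modulus}
c\,\delta^{(s-r)/\ell}\le\omega(\delta)\le C\,\delta^{(s-r)/\ell}.
\end{equation}
\end{enumerate}
\end{theorem}

For $0<\beta<1$ the loss of derivatives is confined to an initial layer.

\begin{corollary}\label{cor:smoothing}
In the setting of Theorem \ref{thm:main}, let $0<\beta<1$ and
$U_0^1,U_0^2\in\BB$. Then for every $t>0$,
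\[
\|U^1(t)-U^2(t)\|_{H^s}\le C\min\{t,1\}^{-\frac{\ell}{2\mu}}\,\|U_0^1-U_0^2\|_{H^{s-\ell}} .
\]
The rate as $t\to0$ is optimal on every nonempty open subset of $\BB$, even if
the data are measured in $H^s$.
\end{corollary}

\medskip
\noindent\textbf{Remarks on Theorem \ref{thm:main}.}

\smallskip
\noindent\emph{(a) The loss of derivatives is necessary.}
If $r>s-\ell$, the exponent in \eqref{eq:modulus} is less than one, so $\Phi$
is not Lipschitz into $C_b([0,T);H^r)$ on any open set. At $r=s$ it is not
uniformly continuous on any open set. This answers the question of \cite{MWY}
negatively and shows that the H\"older exponents found there are optimal.

\smallskip
\noindent\emph{(b) The range of $\beta$.}
The standard energy estimate has to place the derivative in $Q(\tau,\nabla u)$
on the two dissipations. Together they supply $\mu+\beta$ derivatives, which is
less than one when $\beta<\frac12$. We remove this term by modifying the
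energy, so that any $\beta\ge0$ is allowed, for every $b$.

\smallskip
\noindent\emph{(c) The constant.}
The constant in \eqref{eq:lip} tends to $1$ as $\eps\to0$, and $t=0$ shows
that no smaller limit is possible. This does not come from our choice of norm:
for $r\ge1$ the proof also gives \eqref{eq:lip} in the norm of Proposition
\ref{prop:MWY}.

\medskip
\noindent\textbf{Outline of the proof.}
All three parts rest on one estimate for a linear system with small variable
coefficients (Proposition \ref{prop:linear}). The velocity dissipation comes
from the cross term of \cite{CWZZ,MWY}, used on dyadic blocks in the manner of
Danchin \cite{Danchin}. The low frequencies are treated by a variant of the
interpolation in \cite{MWY}. For $\beta<\frac12$ we replace $\|\theta\|_{L^2}^2$
by $(\sS\theta,\theta)_{L^2}$, where $\sS$ is an explicit operator close to the
identity. It exists because the form $(Q(\sigma,\nabla w),D(\phi))_{L^2}$ is
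symmetric in divergence-free $w,\phi$ up to lower-order terms. At the level of
symbols this is the classical hyperbolicity of Maxwell-type fluids; see Joseph,
Renardy and Saut \cite{JRS}, and Renardy \cite{Renardy} for local existence for
hypoelastic materials. Continuity in $H^s$ is obtained with frequency weights,
in the spirit of Koch and Tzvetkov \cite{KT}.

The lower bound uses the high--low frequency mechanism of \cite{HM}, in the
form of a localized Galilean boost as in \cite{BL}. Here the packet is also
damped and, for $\beta<\frac12$, travels as an elastic wave. We show that a
packet of frequency $N$ survives for a time of order $N^{-2\mu}$. In that time
a drift of order $N^{2\mu-1}=N^{-\ell}$ moves it by half a wavelength. We
compare exact solutions with their translates, so no approximate solution has
to be constructed.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} fixes notation and proves the commutator and
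low-frequency bounds. Theorem \ref{thm:main} and Corollary
\ref{cor:smoothing} are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2(\R^d)$, and $L^pH^r$ for $L^p_tH^r_x$ on the time interval under
consideration. Unless stated otherwise, $C$ and the constants in $\lesssim$
and $\asymp$ depend only on $d,s,\eta,\beta$. We often use
\[
s-1>\tfrac d2\ge1,\qquad \mu\le\beta,\qquad \mu+\beta\le1,\qquad
\|\hat f\|_{L^1}\lesssim\|f\|_{H^{s-1}} .
\]

A \emph{weight} is a locally Lipschitz, radial, radially nondecreasing function
$m$ on $\R^d$ with $m(0)=1$ and $\jb\xi|\nabla m(\xi)|\le2(s+1)m(\xi)$. In
particular $m(\xi)\lesssim m(\xi')$ when $\jb\xi\lesssim\jb{\xi'}$. We say that
$m$ has \emph{order} $r$ if $2^{-s}\le m(\xi)\jb\xi^{-r}\le2^s$. For
$r\le s$, examples are $\jb\xi^r$ with $r\ge0$ and $(1+|\xi|^{2r})^{1/2}$ with
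$r\ge1$. The Fourier multiplier with symbol $m$ is also denoted by $m$.

Write $f=f^\flat+f^\sharp$, where $f^\flat$ is the part of $f$ with frequencies
$|\xi|\le1$. For $W=(w,\theta)$ and a source term $F$, define
\begin{align*}
\|W\|_{X_m}^2&=\sup_t\|mW\|^2+\|m\nabla w\|_{L^2H^{\mu-1}}^2+\|m\Lambda^\beta\theta\|_{L^2L^2}^2,\\
[F]_m&=\inf_{F=F_1+F_2}\Bigl(\|mF_1\|_{L^2H^{-\mu}}
+\|\Lambda^{-1/2}F_1^\flat\|_{L^{4/3}L^2}+\|mF_2\|_{L^1L^2}\Bigr),\\
\NN(W)&=\|W\|_{L^\infty L^2}+\|\nabla W\|_{L^2H^{-1}} .
\end{align*}
Thus $X_m=X^r$ for $m=\jb\xi^r$. Since $|\xi|\jb\xi^{\mu-1}\le|\xi|^\beta$,
\begin{equation}\label{eq:Xcontrols}
\|m\nabla W\|_{L^2H^{\mu-1}}+\NN(W)\lesssim\|W\|_{X_m}.
\end{equation}

Fix a smooth radial partition $\sum_{j\ge-1}\varphi_j^2=1$, where
$\varphi_{-1}$ is supported in $|\xi|\le1$ and, for $j\ge0$,
$\varphi_j=\varphi_0(2^{-j}\cdot)$ is supported in
$2^{j-1}\le|\xi|\le2^{j+1}$. Let $M_j$ be the multiplier with symbol
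$m\varphi_j$, so that $\sum_j\|M_jf\|^2=\|mf\|^2$.

\begin{lemma}\label{lem:tools}
Let $a$ and $f$ be scalar functions.
\begin{enumerate}[\rm(i)]
\item If $\rho>\frac d2$ and $|q|\le\rho$, then
$\|af\|_{H^q}\le C_\rho\|a\|_{H^\rho}\|f\|_{H^q}$. If $q\ge0$, then
$\|af\|_{H^q}\le C_q(\|a\|_{L^\infty}\|f\|_{H^q}+\|f\|_{L^\infty}\|a\|_{H^q})$.
\item If the symbol of the multiplier $R$ is homogeneous of degree zero and
smooth away from the origin, then
\[
\|\nabla[R,a]f\|+\|[R,a]\nabla f\|\le C_R\|\nabla a\|_{H^{s-1}}\|f\| .
\]
\item For every weight $m$,
\[
\Bigl(\sum_{j\ge0}\|[M_j,a]\nabla f\|^2\Bigr)^{1/2}
\lesssim\|\nabla a\|_{H^{s-1}}\|mf\|+\|ma\|\,\|\nabla f\|_{H^{s-1}} .
\]
The last term can be omitted if $m$ has order $r\in[0,s]$.
\item On any time interval,
\[
\|\Lambda^{-1/2}(f\nabla a)^\flat\|_{L^{4/3}L^2}+\|\Lambda^{-1/2}(a\nabla f)^\flat\|_{L^{4/3}L^2}
\lesssim\bigl(\|a\|_{L^\infty L^2}+\|\nabla a\|_{L^2L^2}\bigr)\NN(f).
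\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) consists of the standard product laws \cite[Chapter 2]{BCD}. Part (ii)
follows from $(|\xi|+|\zeta|)|R(\xi)-R(\zeta)|\le C_R|\xi-\zeta|$ and Young's
convolution inequality.

For (iii), the $l^2$-valued symbol $\mathbf m=(m\varphi_j)_{j\ge0}$ satisfies
$|\mathbf m|+\jb\xi|\nabla\mathbf m|\lesssim m$. Put $h=\xi-\zeta$. Then
\[
|\mathbf m(\xi)-\mathbf m(\zeta)|\,|\zeta|\lesssim
\begin{cases}
|h|\,m(\zeta),& |h|\le|\zeta|/2,\\
|h|\jb h^{-1}m(h)\,|\zeta|,& |h|>|\zeta|/2 .
\end{cases}
\]
Here we use the bound on $\nabla\mathbf m$ when $|h|\le\max\{|\zeta|/2,1\}$,
and the bound on $\mathbf m$ otherwise. Multiply by
$|\hat a(h)||\hat f(\zeta)|$, integrate in $\zeta$ and apply Young's inequality.
The two cases give the two terms in (iii). If $m$ has order $r\le s$, the
second expression is $\lesssim|h|\jb h^{s-1}\jb\zeta^{r+1-s}$. Its contribution
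is then at most a constant times
$\|\nabla a\|_{H^{s-1}}\|\jb\zeta^{r+1-s}\hat f\|_{L^1}
\lesssim\|\nabla a\|_{H^{s-1}}\|mf\|$.

For (iv), let $p=\frac{2d}{d-1}$, so that $\frac1p+\frac12+\frac1{2d}=1$ and
$\|a\|_{L^p}\lesssim\|\Lambda^{1/2}a\|\le\|a\|^{1/2}\|\nabla a\|^{1/2}$. We test
against $\phi=\phi^\flat$ with $\|\Lambda^{1/2}\phi\|\le1$. As $2d\ge p$,
Bernstein's inequality bounds $\phi$ and $\nabla\phi$ in $L^{2d}\cap L^\infty$.
H\"older's inequality, with an integration by parts in the term containing
$\nabla f^\sharp$, gives
\[
\Bigl|\int\phi f\nabla a\Bigr|+\Bigl|\int\phi\,a\nabla f\Bigr|
\lesssim\|\nabla a\|\bigl(\|f^\flat\|_{L^p}+\|f^\sharp\|\bigr)
+\|a\|_{L^p}\bigl(\|\nabla f^\flat\|+\|f^\sharp\|\bigr).
\]
The first bracket is $\lesssim\NN(f)$ in $L^4_t$, and the second is
$\lesssim\NN(f)$ in $L^2_t$. Also
$\|a\|_{L^4L^p}\lesssim\|a\|_{L^\infty L^2}+\|\nabla a\|_{L^2L^2}$. H\"older's
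inequality in time completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The difference system and a modified energy}
For $V=(v,\sigma)$ and $W=(w,\theta)$, with $\bbP$ the Leray projection, set
\begin{gather*}
LW=\bigl(-\bbP\divg\theta,\ \eta\Lambda^{2\beta}\theta-D(w)\bigr),\qquad
B(V,W)=\bigl(\bbP(v\cdot\nabla w),\ v\cdot\nabla\theta+Q(\sigma,\nabla w)\bigr),\\
\LL_VW=\partial_tW+LW+B(V,W).
\end{gather*}
System \eqref{eq:OB} is $\LL_UU=0$, and two solutions satisfy
\begin{equation}\label{eq:diff}
\LL_{U^1}(U^1-U^2)=-B(U^1-U^2,U^2).
\end{equation}
We call $V\in C([0,T];\HH^s)$ \emph{$\eps$-small} if
\[
\|V\|_{L^\infty H^s}+\|\nabla V\|_{L^2H^{s-1}}\le\eps
\]
and, when $\beta<\frac12$, also $\sigma\in C^1([0,T];H^{s-1})$ with
$\|\partial_t\sigma\|_{L^\infty H^{s-1}}\le\eps$.

\begin{lemma}\label{lem:sym}
Let $\beta<\frac12$, and let $V$ be $\eps$-small with $\eps$ sufficiently small.
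There is a $C^1$ family $\sS(t)$ of bounded self-adjoint operators on symmetric
$L^2$ tensors with $\|\sS-I\|_{L^2\to L^2}\lesssim\eps$ such that, for all
$(w,\theta)\in\HH^1$,
\begin{align}
\bigl\|\sS\bigl(D(w)-Q(\sigma,\nabla w)\bigr)-D(w)\bigr\|&\lesssim\eps\|w\|,\label{eq:S1}\\
\bigl|((\partial_t\sS)\theta,\theta)-2(\sS\theta,v\cdot\nabla\theta)\bigr|&\lesssim\eps\|\theta\|^2 .\label{eq:S2}
\end{align}
\end{lemma}

\begin{proof}
Let $\sR\theta=2\nabla\Delta^{-1}\bbP\divg\theta$, and let $\Pi\theta$ be the
symmetric part of $\sR\theta$. Both are multipliers as in Lemma
\ref{lem:tools}(ii). If $\divg w=0$, then $\divg D(w)=\frac12\Delta w$, so
$\sR D(w)=\nabla w$. The operator $\Pi$ is self-adjoint. It is therefore the
orthogonal projection onto the closure of
$\{D(\phi):\phi\in H^\infty,\ \divg\phi=0\}$, and $\sR\Pi=\sR$. Regarding $Q$
as a bilinear function of two matrices, define
\[
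\sT\theta=Q(\sigma,\sR\theta),\qquad \sK=\Pi\sT,\qquad \sG=(I-\sT)^{-1},\qquad
\sS=\sG^*\Bigl(I-\frac{\sK+\sK^*}2\Bigr)\sG .
\]
The operators $\sT$ and $\sT^*$ have norm $O(\eps)$ on both $L^2$ and $H^1$.
Hence $\sG$ and $\sG^*$ are bounded on both spaces, and $\sS-I=O(\eps)$.

\smallskip\noindent\emph{Proof of \eqref{eq:S1}.}
We have $D(w)-Q(\sigma,\nabla w)=(I-\sT)D(w)$. Moreover
$\sK^*D(w)=\sT^*D(w)$, so $\sG^*(I-\sK^*)D(w)=D(w)$. Therefore
\begin{equation}\label{eq:Salg}
\sS\bigl(D(w)-Q(\sigma,\nabla w)\bigr)-D(w)=-\tfrac12\sG^*(\sK-\sK^*)D(w).
\end{equation}
Since $\sK=\Pi\sT\Pi$, it suffices to test $(\sK-\sK^*)D(w)$ against $D(\phi)$
with $\phi\in H^\infty$, $\divg\phi=0$. The result is
\[
q:=\bigl(Q(\sigma,\nabla w),D(\phi)\bigr)-\bigl(Q(\sigma,\nabla\phi),D(w)\bigr).
\]
The terms containing $b$ cancel. The matrix commutators $[D(w),D(\phi)]$ and
$[\Omega(w),\Omega(\phi)]$ are antisymmetric, hence orthogonal to $\sigma$.
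Summing over repeated indices, we get
\begin{align*}
q&=\int\tr\Bigl(\sigma\bigl([\Omega(w),D(\phi)]+[D(w),\Omega(\phi)]\bigr)\Bigr)
=\int\tr\bigl(\sigma[\nabla w,\nabla\phi]\bigr)\\
&=\int\sigma_{ij}\bigl(\partial_iw\cdot\nabla\phi_j-\partial_i\phi\cdot\nabla w_j\bigr)
=-\bigl(w,\partial_i[\bbP,\sigma_{ij}]\nabla\phi_j\bigr)
+\int w_j\,\partial_i\phi\cdot\nabla\sigma_{ij}.
\end{align*}
The last step uses $\bbP w=w$, $\bbP\nabla\phi_j=0$ and $\divg\phi=0$. By Lemma
\ref{lem:tools}(ii),
$|q|\lesssim\eps\|w\|\|\nabla\phi\|=\sqrt2\,\eps\|w\|\|D(\phi)\|$. With
\eqref{eq:Salg}, this proves \eqref{eq:S1}.

\smallskip\noindent\emph{Proof of \eqref{eq:S2}.}
For a $C^1$ family $\sA(t)$ of operators bounded on $L^2$ and $H^1$, put
$\sA'=\partial_t\sA+[v\cdot\nabla,\sA]$, an operator from $H^1$ to $L^2$. This
operation obeys the Leibniz rule. If $\sA$ is multiplication by $\sigma_{ij}$,
then $\sA'$ is multiplication by $(\partial_t+v\cdot\nabla)\sigma_{ij}$, which
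is $O(\eps)$ in $L^\infty$. If $\sA$ is a multiplier as in Lemma
\ref{lem:tools}(ii), then $\sA'=[v_k,\sA]\partial_k$ has norm $O(\eps)$ on $L^2$.
So $\sT'$, $(\sT^*)'$, $\sK'$ and $(\sK^*)'$ are $O(\eps)$ on $L^2$. The same
follows for $\sG'=\sG\sT'\sG$, for $(\sG^*)'$ and for $\sS'$. Since
$\divg v=0$, the left side of \eqref{eq:S2} is $|(\sS'\theta,\theta)|$.
\end{proof}

We put $\sS=I$ when $\beta\ge\frac12$, and in all cases
\[
E(W)=\|w\|^2+(\sS\theta,\theta)=(1+O(\eps))\|W\|^2 .
\]
Suppose that $W\in C([0,T];\HH^1)$, $\partial_tW\in L^1L^2$ and
$\LL_VW=(F_w,F_\theta)$. Using $(v\cdot\nabla w,w)=0$,
$(\divg\theta,w)+(D(w),\theta)=0$ and Lemma \ref{lem:sym}, we obtain
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}E(W)+\eta(\sS\theta,\Lambda^{2\beta}\theta)
=(F_w,w)+(F_\theta,\sS\theta)+
\begin{cases}
O(\eps\|W\|^2),&\beta<\frac12,\\
-(Q(\sigma,\nabla w),\theta),&\beta\ge\frac12 .
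\end{cases}
\end{equation}

\subsection{Estimates for the linear system}
The viscosity $\nu$ in the next statement is needed only to construct
solutions.

\begin{proposition}\label{prop:linear}
There is $\eps_1>0$ with the following property. Let $V$ be $\eps$-small on
$[0,T]$, where $T<\infty$ and $\eps\le\eps_1$. Let $\nu\ge0$ and let $m$ be a
weight. Suppose that $mW\in C([0,T];\HH^0)$ and $\LL_VW-\nu\Delta W=F$ with
$[F]_m<\infty$. Assume either that $m$ has order $r\in[0,s]$, or that $W=V$.
Then
\begin{align}
\|W\|_{X_m}&\le C\bigl(\|mW(0)\|+[F]_m\bigr),\label{eq:lin1}\\
\sup_t\|mW\|^2&\le\|mW(0)\|^2+C\bigl(\eps\|W\|_{X_m}+[F]_m\bigr)\|W\|_{X_m}.\label{eq:lin2}
\end{align}
The constants $\eps_1$ and $C$ are independent of $T$, $\nu$ and $m$.
\end{proposition}

\begin{proof}
The blocks $W_j=M_jW=(w_j,\theta_j)$ are smooth in $x$ and absolutely continuous
in $t$. They satisfy
\begin{align*}
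\LL_VW_j-\nu\Delta W_j&=G_j:=M_jF+C_j\qquad(j\ge0),\\
(\partial_t+L-\nu\Delta)W_{-1}&=G_{-1}:=M_{-1}\bigl(F-B(V,W)\bigr),
\end{align*}
where $C_j=B(V,W_j)-M_jB(V,W)$. Under either assumption, Lemma
\ref{lem:tools}(iii) gives
\begin{equation}\label{eq:Cj}
\sum_{j\ge0}\|C_j\|^2\lesssim\|\nabla V\|_{H^{s-1}}^2\|mW\|^2 .
\end{equation}
For $j\ge-1$ put $k_j=2^{(2\mu-2)j}$ and
\[
I_j=k_j(w_j,\divg\theta_j),\quad \YY_j=k_j\|\nabla w_j\|^2,\quad
\ZZ_j=\|\Lambda^\beta\theta_j\|^2,\quad \DD_j=\YY_j+\ZZ_j .
\]
Let $\Gamma_j=\|G_j\|\|W_j\|$ for $j\ge0$, and
$\Gamma_{-1}=\int|\widehat{G}_{-1}||\widehat{W}_{-1}|\,d\xi$. The quantity
$\sum_j\int_0^T\DD_j\,dt$ is comparable to the dissipative part of
$\|W\|_{X_m}^2$. Since $\mu\le\frac12$ and $\mu\le\beta$,
\begin{equation}\label{eq:blocks}
|I_j|\lesssim\|W_j\|^2,\qquad k_j\|\nabla\theta_j\|^2\lesssim\ZZ_j,\qquad
\text{and}\qquad 2^{2\mu j}\|W_j\|^2\lesssim\DD_j\ \text{ if }j\ge0 .
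\end{equation}

\smallskip\noindent\emph{The energy.}
Let $E_j=E(W_j)$ for $j\ge0$, and $E_{-1}=\|W_{-1}\|^2$. We claim that
\begin{equation}\label{eq:Ej}
\frac d{dt}E_j+\eta\ZZ_j+\nu\|\nabla W_j\|^2\le C\eps\DD_j+C\Gamma_j .
\end{equation}
For $j=-1$ this follows from the constant-coefficient energy identity. For
$j\ge0$ we apply \eqref{eq:energy} with source $G_j+\nu\Delta W_j$. Because
$\theta_j$ has frequencies in an annulus,
\[
(\sS\theta_j,\Lambda^{2a}\theta_j)\ge(1-C\eps)\|\Lambda^a\theta_j\|^2,\qquad a\in\{\beta,1\}.
\]
If $\beta<\frac12$, the last term in \eqref{eq:energy} is $O(\eps\DD_j)$ by
\eqref{eq:blocks}. If $\beta\ge\frac12$, then $\mu+\beta=1$, and that term is at
most $C\eps\,2^{\mu j}\|w_j\|\,2^{\beta j}\|\theta_j\|\lesssim\eps\DD_j$. This
proves \eqref{eq:Ej}.

\smallskip\noindent\emph{The cross term.}
The contribution of $L$ to $\frac d{dt}I_j$ is
\[
-\tfrac12\YY_j+k_j\|\bbP\divg\theta_j\|^2+\eta k_j(\nabla w_j,\Lambda^{2\beta}\theta_j).
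\]
The second term is $O(\ZZ_j)$. The third is at most
$C2^{(\mu+\beta-1)j}(\YY_j\ZZ_j)^{1/2}\le\frac14\YY_j+C\ZZ_j$. For $j\ge0$, the
term $B(V,W_j)$ contributes at most
$Ck_j\|V\|_{L^\infty}\|\nabla W_j\|^2\lesssim\eps\DD_j$. Since
$2^jk_j\lesssim1$, the viscosity and the source contribute
$O(\nu\|\nabla W_j\|^2+\Gamma_j)$. Hence
\begin{equation}\label{eq:Ij}
\frac d{dt}I_j+\frac14\YY_j\le C\bigl(\ZZ_j+\nu\|\nabla W_j\|^2+\eps\DD_j+\Gamma_j\bigr).
\end{equation}
Fix first $\kappa>0$ and then $\eps_1$ small enough. By
\eqref{eq:blocks}--\eqref{eq:Ij}, there is $c>0$ with
\begin{equation}\label{eq:Lyap}
E_j+\kappa I_j\asymp\|W_j\|^2,\qquad
\frac d{dt}(E_j+\kappa I_j)+c\,\DD_j\le C\Gamma_j .
\end{equation}

\smallskip\noindent\emph{Summation.}
For $J\ge0$ consider the finite quantity
\[
A_J^2=\sup_t\sum_{j\le J}\|W_j\|^2+\sum_{j\le J}\int_0^T\DD_j\,dt .
\]
Interpolation gives $\|\Lambda^{1/2}W_{-1}\|_{L^4L^2}\lesssim A_J$. Split
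$F=F_1+F_2$ as in the definition of $[F]_m$, and pair $F_2$ with the supremum in
$A_J$. For the remaining terms, use \eqref{eq:Cj} and \eqref{eq:blocks} if
$j\ge0$, and Lemma \ref{lem:tools}(iv) if $j=-1$. This yields
\begin{equation}\label{eq:Gamma}
\sum_{j\le J}\int_0^T\Gamma_j\,dt\lesssim
\bigl([F]_m+\eps\sup_t\|mW\|+\eps\NN(W)\bigr)A_J .
\end{equation}
Integrating \eqref{eq:Lyap}, we find
\[
A_J\lesssim\|mW(0)\|+[F]_m+\eps\sup_t\|mW\|+\eps\NN(W).
\]
The right side is finite and independent of $J$, so $\|W\|_{X_m}$ is finite and
obeys the same bound. By \eqref{eq:Xcontrols}, the last two terms can be
absorbed after decreasing $\eps_1$. This is \eqref{eq:lin1}. To get
\eqref{eq:lin2}, integrate and sum \eqref{eq:Ej} alone, and use
\eqref{eq:Gamma} and $\sum_jE_j=(1+O(\eps))\|mW\|^2$.
\end{proof}

The source in \eqref{eq:diff} is estimated as follows. Let $m$ have order
$r\in[0,s-\ell]$. Then $|r-\mu|\le s+\mu-1$, so Lemma \ref{lem:tools}(i) gives
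$\|B(W,U)\|_{H^{r-\mu}}\lesssim\|W\|_{H^r}\|\nabla U\|_{H^{s+\mu-1}}$. Together
with Lemma \ref{lem:tools}(iv) and \eqref{eq:Xcontrols}, this shows that
\begin{equation}\label{eq:source}
[B(W,U)]_m\lesssim\|U\|_{X^s}\|W\|_{X_m}.
\end{equation}

\subsection{Choice of $\eps_0$, the Lipschitz estimate and global existence}
We now prove parts (i) and (ii).

\smallskip\noindent\emph{A priori bounds.}
Let $U$ solve $\LL_UU=\nu\Delta U$ on $[0,T]$, with $U\in C([0,T];\HH^s)$ if
$\nu=0$ and $U\in C([0,T];\HH^{s+1})$ if $\nu>0$. The function
\[
\Theta(t)=\|U\|_{L^\infty(0,t;H^s)}+\|\nabla U\|_{L^2(0,t;H^{s-1})}
+\nu\|U\|_{L^\infty(0,t;H^{s+1})}
\]
is continuous, with $\Theta(0)=\|U_0\|_{H^s}+\nu\|U_0\|_{H^{s+1}}$. (The terms
with $\nu$ are omitted when $\nu=0$.) If $\Theta(t)\le1$, then $U$ is
$C\Theta(t)$-small on $[0,t]$; for $\beta<\frac12$ the condition on
$\partial_t\tau$ is read off from the equation. As long as also
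$C\Theta(t)\le\eps_1$, we may apply \eqref{eq:lin1} with $W=V=U$ and
$m=\jb\xi^s$, and with $m=\jb\xi^{s+1}$ if $\nu>0$. This gives
$\Theta(t)\le C\Theta(0)$.

By continuity, there is $\eps_0>0$ such that $\Theta(0)\le2\eps_0$ implies that
$U$ is $C\Theta(0)$-small on all of $[0,T]$, with $C\Theta(0)\le\eps_1$.
Consequently
\begin{equation}\label{eq:apriori}
\|U\|_{X_m}\le C\|mU_0\|
\end{equation}
for every weight $m$ such that $mU\in C([0,T];L^2)$.

\smallskip\noindent\emph{The Lipschitz estimate.}
Let $U^1,U^2\in C([0,T];\HH^s)$ solve \eqref{eq:OB} with
$\|U_0^i\|_{H^s}\le\eps<\eps_0$. Put $W=U^1-U^2$, and let $m$ have order
$r\in[0,s-\ell]$. By \eqref{eq:source} and \eqref{eq:apriori}, the source
$F$ in \eqref{eq:diff} satisfies $[F]_m\le C\eps\|W\|_{X_m}<\infty$. After
decreasing $\eps_0$, \eqref{eq:lin1} gives $\|W\|_{X_m}\le C\|mW(0)\|$. Then
\eqref{eq:lin2} gives
\[
\sup_t\|mW\|^2\le(1+C\eps)\|mW(0)\|^2 .
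\]
The constants do not depend on $T$. This proves uniqueness, and it proves (ii)
and Remark (c) once global existence is known.

\smallskip\noindent\emph{Existence for $U_0\in\BB\cap\HH^{s+1}$.}
Take $\nu>0$ with $\nu\|U_0\|_{H^{s+1}}\le\eps_0$. The multiplier $e^{-tL}$ is a
contraction on each $\HH^r$. Hence $e^{t(\nu\Delta-L)}$ maps $\HH^s$ to
$\HH^{s+1}$ with norm $\lesssim1+(\nu t)^{-1/2}$. The bilinear map $B$ is bounded
from $\HH^{s+1}\times\HH^{s+1}$ to $\HH^s$. Picard iteration therefore gives a
solution $U^\nu$ of $\LL_UU=\nu\Delta U$, continuous in $\HH^{s+1}$, which
continues as long as that norm stays bounded. By \eqref{eq:apriori} it is global
and bounded in $X^{s+1}$, uniformly in $\nu$.

The difference $W=U^\nu-U^{\nu'}$ vanishes at $t=0$ and solves
\[
\LL_{U^\nu}W=-B(W,U^{\nu'})+\nu\Delta U^\nu-\nu'\Delta U^{\nu'} .
\]
By \eqref{eq:lin1} and \eqref{eq:source} with $m=1$, we have
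$\sup_{[0,T]}\|W\|\lesssim(\nu+\nu')T$. Interpolating with the $H^{s+1}$ bound,
we see that $U^\nu$ converges in $C([0,T];\HH^s)$ as $\nu\to0$, for every $T$.
The limit solves \eqref{eq:OB}.

\smallskip\noindent\emph{General data and continuity.}
Let $U_0^n\to U_0$ in $\BB$, and suppose that each $U_0^n$ has a global solution
$U^n$. Let $N\ge1$. On the frequencies $\jb\xi\le N$ use the Lipschitz estimate
in $L^2$. On the others use \eqref{eq:apriori} with
$m=\jb\xi^s\min\{\jb\xi,N\}$. The result is
\[
\sup_{t\ge0}\|U^n-U^{n'}\|_{H^s}\lesssim N^s\|U_0^n-U_0^{n'}\|
+\sup_k\bigl\|\min\{\jb\Lambda/N,1\}U_0^k\bigr\|_{H^s}.
\]
The last term tends to zero as $N\to\infty$, because $\{U_0^k\}$ is precompact
in $H^s$. So $(U^n)$ is Cauchy in $C_b([0,\infty);\HH^s)$, and its limit is the
solution with data $U_0$. Taking $U_0^n\in\HH^{s+1}$ gives existence for all of
$\BB$. Taking an arbitrary sequence then gives continuity of $\Phi$. Parts (i)
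and (ii) are proved.

\subsection{The modulus of continuity}
The upper bound in \eqref{eq:modulus} follows by interpolating \eqref{eq:lip} at
the index $s-\ell$ with the $H^s$ bound in (i). We turn to the lower bound.

Fix $V_0\in\OO$ and a divergence-free $g\in C_c^\infty$ with $g=e_1$ for
$|x|\le3$, and write $\mathbf g=(g,0)$. For a nonzero
$\psi\in C_c^\infty(\{|x|<1\})$ and real $N\ge1$, put
\[
f_N=N^{-s-1}\nabla^\perp\bigl(\psi\cos(Nx_1)\bigr),\qquad
\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0).
\]
This family is bounded in $H^s$. We multiply $\psi$ by a small constant and fix
$\delta_0>0$ so that $V_0+\delta\mathbf g$ and $V_0+\delta\mathbf g+(f_N,0)$ lie
in $\OO$ for all $N\ge1$ and $0\le\delta\le\delta_0$. Given
$0<\lambda<\min\{1,T\}$, set
\begin{equation}\label{eq:params}
t_N=\lambda N^{-2\mu},\qquad \delta=\frac{\pi}{Nt_N}=\frac\pi\lambda N^{-\ell}.
\end{equation}
In this subsection constants may depend on $g$ and $\psi$, but not on $\lambda$
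or $N$. We choose $\lambda$ small and then $N$ large in terms of $\lambda$. In
particular $\pi/N\le\lambda$ and, because $\ell>0$, $\delta\le\delta_0$. All
estimates are on $[0,t_N]$. We also fix $s_0\in(\frac d2,s-1)$ and put
$\gamma=(s-1-s_0)/s$, so that $0<\gamma\le\frac{s-2}{s-1}$.

Consider the four solutions
\[
V^1=\Phi(V_0),\qquad V^2=\Phi(V_0+\delta\mathbf g),\qquad
U^i=\Phi\bigl(V^i(0)+(f_N,0)\bigr)\quad(i=1,2),
\]
and define $Z^i=U^i-V^i$ and $W^i=N^{s-1}\partial_1Z^i$. Part (ii) gives
$\|Z^i\|\le CN^{-s}$, and part (i) gives $\|Z^i\|_{H^s}\le C$. By interpolation,
\begin{equation}\label{eq:Zbounds}
\|Z^i\|_{H^a}\le CN^{a-s}\quad(0\le a\le s),\qquad
\|W^i\|_{H^a}\le CN^a\quad(0\le a\le s-1).
\end{equation}
Differentiating $\LL_{V^i}Z^i=-B(Z^i,U^i)$ and using Lemma \ref{lem:tools}(i), we
get
\begin{equation}\label{eq:Weq}
\begin{gathered}
\LL_{V^i}W^i=F^i:=-N^{s-1}\bigl(B(\partial_1V^i,Z^i)+\partial_1B(Z^i,U^i)\bigr),\\
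\|F^i\|\le CN^{s-1}\|Z^i\|_{H^1}\le C .
\end{gathered}
\end{equation}
Both $W^i$ start from $W_0=(w_0,0)$, where $w_0$ is supported in $|x|<1$ and
$w_0=-\psi\cos(Nx_1)e_2+O(N^{-1})$ in $L^2$. Hence
\begin{equation}\label{eq:W0}
\lim_{N\to\infty}\|W_0\|=c_0:=\frac{\|\psi\|}{\sqrt2},\qquad
\bigl\|W_0(\cdot+\tfrac\pi Ne_1)+W_0\bigr\|\le\frac CN .
\end{equation}
In Steps 1 and 2 we write $W^1=(w,\theta)$, $V^1=(v,\sigma)$ and
$F^1=(F_w,F_\theta)$.

\smallskip\noindent\emph{Step 1: the packet survives until $t_N$.}
We claim that
\begin{equation}\label{eq:survive}
\int_0^{t_N}\|\theta\|_{H^\beta}^2\,dt\le C\lambda,\qquad
\|W^1(t_N)\|\ge\frac{c_0}2 .
\end{equation}
Suppose that $\beta<\frac12$, so $\mu=\beta$. The first bound follows from
\eqref{eq:Zbounds}. As $s>2$, we have $W^1\in CH^1\cap C^1L^2$. By
\eqref{eq:energy}, \eqref{eq:Zbounds} and \eqref{eq:Weq},
$|\frac d{dt}E(W^1)|\le CN^{2\mu}$. Thus
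$2\|W^1(t_N)\|^2\ge E(W^1)(t_N)\ge\|W_0\|^2-C\lambda$, which gives the second
bound.

Suppose that $\beta>\frac12$, so $\mu=1-\beta$. Now $W^1\in CH^1\cap C^1H^{-1}$,
which justifies the $L^2$ identities for $w$ and $\theta$ separately. By Lemma
\ref{lem:tools}(i),
$\|D(w)-Q(\sigma,\nabla w)\|_{H^{-\beta}}\le C\|w\|_{H^\mu}\le CN^\mu$. Hence
\[
\frac12\frac d{dt}\|\theta\|^2+\eta\|\Lambda^\beta\theta\|^2\le CN^\mu\|\theta\|_{H^\beta}.
\]
Since $\|\theta\|\le C$, Young's inequality gives
$\frac d{dt}\|\theta\|^2+\eta\|\theta\|_{H^\beta}^2\le CN^{2\mu}$. The first
bound follows because $\theta(0)=0$. The velocity equation gives
$|\frac d{dt}\|w\|^2|\le CN^\mu\|\theta\|_{H^\beta}+C$. The integral of the right
side is at most $CN^\mu(t_N\lambda)^{1/2}+Ct_N\le C\lambda$, and the second bound
follows.

\smallskip\noindent\emph{Step 2: the packet stays where $g=e_1$.}
Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ for $|x|\le1$ and $\chi=1$ for
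$|x|\ge2$. We claim that
\begin{equation}\label{eq:local}
\|\chi\nabla W^1\|\le C\lambda^\gamma N .
\end{equation}
Let $z=[\bbP,\chi]w$ and $Y=(\bbP(\chi w),\chi\theta)=\chi W^1+(z,0)$. Then
$Y(0)=0$. Lemma \ref{lem:tools}(ii), applied to $\chi-1$, gives
$\|\nabla z\|\le C$ and $\|z\|\le CN^{s-1}\|Z^1\|\le C/N$. Put
$A=\nabla(\chi w+z)-\chi\nabla w$, so that $\|A\|\le C$. A direct computation
shows that the two components of $\LL_{V^1}Y$ are
\begin{gather*}
\bbP\Bigl(\chi F_w-[\bbP,\chi]\bigl(\divg\theta-\partial_k(v_kw)\bigr)
+(v\cdot\nabla\chi)w+v\cdot\nabla z-\theta\nabla\chi\Bigr),\\
\chi F_\theta+(v\cdot\nabla\chi)\theta+Q(\sigma,A)-\tfrac12(A+A^\top)
+\eta[\Lambda^{2\beta},\chi]\theta .
\end{gather*}
By Lemma \ref{lem:tools}(ii) and the bounds above, every term except the last is
bounded in $L^2$. The last is at most $C\|\theta\|_{H^\beta}$, because
$\chi-1\in C_c^\infty$ and
\[
\bigl||\xi|^{2\beta}-|\zeta|^{2\beta}\bigr|
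\le|\xi-\zeta|^\beta\bigl(2|\zeta|^\beta+|\xi-\zeta|^\beta\bigr).
\]
So $\|\LL_{V^1}Y\|_{L^1L^2}\le C\lambda$ by \eqref{eq:survive}. Proposition
\ref{prop:linear} with $m=1$ gives $\|Y\|\le C\lambda$, and therefore
$\|\chi W^1\|\le C\lambda$. Interpolating with
$\|\chi W^1\|_{H^{s-1}}\le CN^{s-1}$, we obtain
$\|\chi W^1\|_{H^1}\le C\lambda^{\frac{s-2}{s-1}}N$. This implies
\eqref{eq:local}, since $\|W^1\|\le C\le C\lambda N$.

\smallskip\noindent\emph{Step 3: the drift persists.}
By (ii), $P=(V^2-V^1)/\delta$ is bounded in $H^{s-1}$. Hence
$\partial_tP=-LP-B(V^2,P)-B(P,V^1)$ is bounded in $H^{-1}$, and
$\|P(t)-\mathbf g\|_{H^{-1}}\le C\lambda$. By interpolation,
\begin{equation}\label{eq:drift}
\|P(t)-\mathbf g\|_{L^\infty}\le C\|P(t)-\mathbf g\|_{H^{s_0}}\le C\lambda^\gamma .
\end{equation}

\smallskip\noindent\emph{Step 4: the drift reverses the sign of the packet.}
Let $y(t)=(\frac\pi N-\delta t)e_1$. Then $y(t_N)=0$ and
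$|y|\le\frac\pi N\le\min\{1,\delta\lambda\}$. Let
$\widetilde W,\widetilde V,\widetilde F$ denote $W^1,V^1,F^1$ evaluated at
$(t,x+y(t))$. By translation invariance,
$\LL_{\widetilde V}\widetilde W+\delta\partial_1\widetilde W=\widetilde F$. Since
$\delta\partial_1\widetilde W=B((\delta e_1,0),\widetilde W)$, this becomes
\[
\LL_{V^2}\widetilde W=\widetilde F+B(H,\widetilde W),\qquad
H=\delta(P-\mathbf g)+(V^1-\widetilde V)+\delta(g-e_1,0).
\]
We have $|V^1-\widetilde V|\le C|y|\le C\delta\lambda$. Also $g-e_1$ is bounded
and vanishes for $|x|\le3$, while $\chi(x+y)=1$ for $|x|\ge3$. With
\eqref{eq:drift}, this gives $|H|\le C\delta(\lambda^\gamma+\chi(x+y))$. By
\eqref{eq:Zbounds}, \eqref{eq:local} and \eqref{eq:params},
\[
\|B(H,\widetilde W)\|_{L^1L^2}\le C\lambda^\gamma\,\delta Nt_N\le C\lambda^\gamma .
\]
Apply Proposition \ref{prop:linear} to $W^2+\widetilde W$, with $V=V^2$ and
$m=1$. In view of \eqref{eq:Weq} and \eqref{eq:W0},
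\[
\|W^2(t_N)+W^1(t_N)\|\le C\bigl(N^{-1}+\lambda+\lambda^\gamma\bigr)\le C\lambda^\gamma .
\]
We now fix $\lambda$ so small that \eqref{eq:survive} holds and the right side
is at most $c_0/2$. Then, for all large $N$,
\begin{equation}\label{eq:apart}
\|W^1(t_N)-W^2(t_N)\|\ge2\|W^1(t_N)\|-\frac{c_0}2\ge\frac{c_0}2 .
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Let $Z=(Z^1-Z^2)(t_N)$. By \eqref{eq:apart} and \eqref{eq:Zbounds},
$\|Z\|_{H^1}\ge\frac{c_0}2N^{1-s}$ and $\|Z\|\le CN^{-s}$. As $r\ge s-1>1$,
interpolation gives $\|Z\|_{H^r}\ge\|Z\|_{H^1}^r\|Z\|^{1-r}\ge cN^{r-s}$. Since
$Z^1-Z^2=(U^1-U^2)-(V^1-V^2)$,
\begin{equation}\label{eq:final}
\|(U^1-U^2)(t_N)\|_{H^r}+\|(V^1-V^2)(t_N)\|_{H^r}\ge cN^{r-s}
=c\Bigl(\frac{\lambda\delta}{\pi}\Bigr)^{(s-r)/\ell}.
\end{equation}
Each of the two pairs has data in $\OO$ that differ by exactly
$\delta\mathbf g$. The left side is therefore at most
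$2\omega(\delta\|g\|_{H^s})$. As $N$ runs through all large real numbers,
$\delta$ runs through all small positive numbers. This proves
\eqref{eq:modulus}, and with it Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:smoothing}]
For $\beta=\frac12$ the estimate is \eqref{eq:lip}, and it is optimal by
continuity at $t=0$. Let $\beta\ne\frac12$ and $0<t\le1$. Put $W=U^1-U^2$ and
$d_0=\|W(0)\|_{H^{s-\ell}}$. Let $n=\lceil\ell/\mu\rceil$, $a=\ell/n\le\mu$ and
$r_k=s-\ell+ka$ for $0\le k\le n$. Define
\[
\Psi_k(t')=\|W(t')\|_{H^{r_k}}+d_0\|U^2(t')\|_{H^{r_k+\ell}} .
\]
We claim that if $\Psi_k(t')<\infty$, then on the interval $[t',\infty)$,
\begin{equation}\label{eq:iterate}
\|W\|_{X^{r_k}}+d_0\|U^2\|_{X^{r_k+\ell}}\lesssim\Psi_k(t').
\end{equation}
For $U^2$, apply Proposition \ref{prop:linear} with
$m=\jb\xi^s\min\{\jb\xi,N\}^{ka}$ and let $N\to\infty$. For $W$, note that
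$\|W\|_{L^\infty}\lesssim d_0$ by \eqref{eq:lip}, and that
$r_k-\mu=(r_k+\ell)+\mu-1$. The second product law in Lemma
\ref{lem:tools}(i) and \eqref{eq:Xcontrols} give
\[
\|B(W,U^2)\|_{L^2H^{r_k-\mu}}\lesssim\eps_0\|W\|_{X^{r_k}}+d_0\|U^2\|_{X^{r_k+\ell}} .
\]
Lemma \ref{lem:tools}(iv) controls the low frequencies. As $r_k\le s$,
\eqref{eq:lin1} yields \eqref{eq:iterate}, provided $\eps_0$ was chosen small
enough in terms of $d,s,\eta,\beta$.

On a time interval of length at most one, the $X^\rho$ norm controls the
$L^2H^{\rho+\mu}$ norm. Hence there is $t''\in[t',t'+t/n]$ with
\[
\|W(t'')\|_{H^{r_k+\mu}}+d_0\|U^2(t'')\|_{H^{r_k+\ell+\mu}}\lesssim t^{-1/2}\Psi_k(t').
\]
For $k<n$, interpolation with \eqref{eq:iterate} gives
$\Psi_{k+1}(t'')\lesssim t^{-a/(2\mu)}\Psi_k(t')$. Starting from
$\Psi_0(0)\lesssim d_0$, we reach after $n$ steps a time $t^*\le t$ with
$\Psi_n(t^*)\lesssim t^{-\ell/(2\mu)}d_0$. By \eqref{eq:iterate} with $k=n$, the
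same bound holds for $\|W\|_{H^s}$ on $[t^*,\infty)$. This proves the estimate
for all positive times.

For optimality take $r=s$ in \eqref{eq:final}. It shows that the $H^s$ Lipschitz
constant of $U_0\mapsto\Phi(U_0)(t_N)$ on $\OO$ is at least
$c/\delta=c'\,t_N^{-\ell/(2\mu)}$. Since $\mu>0$, every small positive time is of
the form $t_N$.
\end{proof}

\begin{remark}[The endpoints $\beta=0$ and $\beta=1$]
The restriction $0<\beta<1$ in Corollary \ref{cor:smoothing} is necessary. If
$\beta\in\{0,1\}$, then $\mu=0$ and $t_N=\lambda$ does not depend on $N$. So
\eqref{eq:final} shows that, for each nonempty open $\OO\subset\BB$ and each
sufficiently small $t>0$, the fixed-time map $U_0\mapsto\Phi(U_0)(t)$ is not
uniformly continuous from $\OO$ to $H^s$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations},
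Springer, 2011.

\bibitem{BL} J. Bourgain and D. Li,
Galilean boost and non-uniform continuity for incompressible Euler,
\emph{Comm. Math. Phys.} 372 (2019).

\bibitem{CWZZ} P. Constantin, J. Wu, J. Zhao and Y. Zhu,
High Reynolds number and high Weissenberg number Oldroyd-B model with
dissipation, \emph{J. Evol. Equ.} 21 (2021).

\bibitem{Danchin} R. Danchin,
Global existence in critical spaces for compressible Navier--Stokes equations,
\emph{Invent. Math.} 141 (2000).

\bibitem{HM} A. A. Himonas and G. Misio{\l}ek,
Non-uniform dependence on initial data of solutions to the Euler equations of
hydrodynamics, \emph{Comm. Math. Phys.} 296 (2010).

\bibitem{Inci} H. Inci,
On the regularity of the solution map of the incompressible Euler equation,
\emph{Dyn. Partial Differ. Equ.} 12 (2015).

\bibitem{JRS} D. D. Joseph, M. Renardy and J.-C. Saut,
Hyperbolicity and change of type in the flow of viscoelastic fluids,
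\emph{Arch. Rational Mech. Anal.} 87 (1985).

\bibitem{KT} H. Koch and N. Tzvetkov,
On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$,
\emph{Int. Math. Res. Not.} (2003).

\bibitem{LiangLuo} C. Liang and Z. Luo,
Global existence and sharp decay rates of weak solutions for the 2D inviscid
Oldroyd-B model with fractional stress tensor diffusion, arXiv:2611.14228.

\bibitem{LLY} Y. Lu, C. Liang and Z. Yin,
Global well-posedness for the 3-D inviscid Oldroyd-B model with fractional
stress diffusion, arXiv:2610.21473.

\bibitem{MWY} G. Misio{\l}ek, J. Wu and M. Yu,
Regularity of the solution map for the Oldroyd--B model with fractional stress
dissipation, arXiv:2610.34498.

\bibitem{Renardy} M. Renardy,
Local existence of solutions of the Dirichlet initial-boundary value problem
for incompressible hypoelastic materials,
\emph{SIAM J. Math. Anal.} 21 (1990).

\bibitem{RHN} M. Renardy, W. J. Hrusa and J. A. Nohel,
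\emph{Mathematical Problems in Viscoelasticity}, Longman, 1987.

\bibitem{TWW} Y. Tu, Y. Wang and H. Wen,
The Cauchy problem for an inviscid and non-diffusive Oldroyd-B model in two
dimensions, arXiv:2212.01212.

\bibitem{WZ} J. Wu and J. Zhao,
Global regularity for the generalized incompressible Oldroyd-B model with only
stress tensor dissipation in critical Besov spaces,
\emph{J. Differential Equations} 316 (2022).

\bibitem{Zi} R. Zi,
Vanishing viscosity limit of the 3D incompressible Oldroyd-B model,
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 38 (2021).

\end{thebibliography}

\end{document}
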